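\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title{Voting Rules with Equally Powerful Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A neutral and responsive voting rule that gives all voters the same role can be controlled by about $\sqrt n$ of its $n$ voters. If it gives all groups of six voters the same role, it must be majority rule. We show that this collapse disappears when groups are required to have the same power instead. If all coalitions of $k$ voters have exactly equal power, under every i.i.d.\ distribution of ballots, then the smallest possible winning coalition has size $\sqrt{kn}$, up to a factor of order $\sqrt{\log(en/k)}$. This holds for all $k$ and $n$. In particular, a vanishing minority can rule if and only if $k=o(n)$. For $k=3$ we attain the optimal order $\sqrt n$, which proves the equal-power form of a conjecture of Bartholdi, Hann-Caruthers, Josyula, Tamuz and Yariv. Under equal roles, we show that the conjectured bound fails unless $n-1$ is a prime power.
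\end{abstract}

\section{Introduction}

Citizens seldom act alone. They belong to families, towns and parties, and a constitution that treats individuals alike may still favor some of these groups over others. Majority rule favors none, and by the theorem of \cite{may1952} it is the only neutral and responsive rule that is entirely blind to voters' identities. How much fairness among groups is needed before a small minority can no longer dictate the outcome?

\cite{bartholdi2021} study this question in terms of symmetry. They call a rule \emph{$k$-equitable} if any $k$ voters can be relabeled as any other $k$ voters without changing the rule. For $k=1$, they show that the smallest winning coalitions have size of order $\sqrt n$, where $n$ is the number of voters.\footnote{Closely related bounds for symmetric intersecting families appear in \cite{cameron1989} and \cite{ellis2020}.} For $k=n$ one recovers May's axiom, and a winning coalition needs half of the population. One might expect a gradual transition between these extremes, but there is none. Already $6$-equity forces majority rule, and for almost every $n$ so does $2$-equity. The reason lies in the classification of finite simple groups, which leaves very few highly transitive groups of relabelings. It is thus unclear whether minority rule is excluded by fairness, or by a shortage of symmetries.

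We ask instead that coalitions have equal \emph{power}. To fix ideas, take nine voters in three districts of equal size, where the winner is the candidate who carries a majority of districts. Suppose that three voters agree to support a candidate, and that the others toss fair coins. If the three live in one district, their candidate wins with probability $3/4$. If they live in three different districts, she wins with probability $27/32$. All individuals have the same power here, but coalitions of three do not. We call a rule \emph{$k$-unbiased} if no such discrepancy ever arises among coalitions of $k$ voters: under every i.i.d.\ distribution of ballots, the joint distribution of a coalition's ballots and the outcome does not depend on the coalition. The case $k=1$ corresponds to the unbiased rules of \cite{bhatnagar2020}, and the case $k=n$ is again May's axiom.\footnote{Bhatnagar shows that unbiased rules need not be equitable, and that they obey the $\sqrt n$ lower bound. \cite{dhar2026} determine the population sizes for which an unbiased rule can avoid ties. Both papers concern the power of single voters.}

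Our main result describes the whole transition. For every $k$ and $n$, the smallest winning coalition that a neutral, responsive and $k$-unbiased rule can have is of size between
\[
  \tfrac14\sqrt{kn}\qquad\text{and}\qquad C\sqrt{kn\log(en/k)},
\]
where $C$ is an absolute constant. For example, all coalitions of $\sqrt n$ voters can have precisely the same power, while some $n^{3/4+o(1)}$ voters can decide any election. To guarantee that every winning coalition contains a fixed share of the population, one must equalize coalitions that themselves contain a fixed share of it. The arithmetic of $n$ plays no part.

We then take a closer look at coalitions of three. \citet[Appendix C]{bartholdi2021} construct $3$-equitable rules with winning coalitions of size $O(\sqrt n\log n)$ when $n-1$ is a prime power, and conjecture that $O(\sqrt n)$ can be achieved. We show that $3$-unbiased rules achieve it for every $n$. We also show that $3$-equitable rules cannot go below order $\sqrt{n\log n}$ when $n-1$ is not a prime power. This rules out one of the two infinite families of groups that could have supported the conjecture. We do not settle it for the other family.

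Our methods come from the theory of combinatorial designs. In that language, we bound the least block size of a $k$-design whose blocks pairwise intersect.\footnote{For $k=1$ the lower bound is due to Lov\'asz and to \cite{furedi1981}. \cite{ihringer2019} study intersecting $k$-designs under the name subset-regular intersecting families. They bound the number of blocks, and deduce that blocks must have size at least about $3k/2$.} A voting rule requires more than one design, since every superset of a winning coalition wins as well. The main step is to build designs of all block sizes at once, each containing the supersets of the previous one.

\section{The Model}

\subsection{Voting Rules}

The set of voters is $V=\{1,\ldots,n\}$. Each voter supports alternative $1$, supports alternative $-1$, or abstains, so a \emph{profile} is a function $\phi\colon V\to\{-1,0,1\}$. A \emph{voting rule} $f$ assigns to each profile an outcome in $\{-1,0,1\}$, where $0$ stands for a tie. \emph{Majority rule} returns the sign of $\sum_v\phi(v)$.

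We maintain two of May's axioms. A rule is \emph{neutral} if $f(-\phi)=-f(\phi)$. It is \emph{positively responsive} if $f(\phi')\ge0$, $\phi\ge\phi'$ and $\phi\ne\phi'$ together imply $f(\phi)=1$. We call a rule with both properties \emph{admissible}.

A permutation $\sigma$ of $V$ is an \emph{automorphism} of $f$ if $f(\phi\circ\sigma)=f(\phi)$ for all $\phi$. The rule is \emph{$k$-equitable} if any $k$-tuple of distinct voters is carried to any other by some automorphism. Throughout, a $j$-set is a set of $j$ elements, and logarithms are natural.

\subsection{Unbiased Voting Rules}

\begin{definition}
Let $1\le k\le n$. A voting rule $f$ is \emph{$k$-unbiased} if, whenever the ballots $\phi(1),\ldots,\phi(n)$ are independent and identically distributed, the distribution of
\[
  \big(\phi(v_1),\ldots,\phi(v_k),f(\phi)\big)
\]
is the same for all $k$-tuples $(v_1,\ldots,v_k)$ of distinct voters.
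\end{definition}

The definition asks for exact equality, for every distribution of a single ballot. The probabilities involved are homogeneous polynomials in the three ballot probabilities. Comparing coefficients shows that equality also holds conditionally on each tally of the votes, and hence under any exchangeable prior. So a group of at most $k$ people, whose payoffs depend on their own ballots and on the outcome, is indifferent about which seats its members occupy.

Every $k$-equitable rule is $k$-unbiased. A rule is $n$-unbiased exactly when every permutation is an automorphism, so by May's Theorem the only admissible $n$-unbiased rule is majority.

\subsection{Winning Coalitions}

A set $S\subseteq V$ is a \emph{winning coalition} if, for $x=\pm1$, the outcome is $x$ whenever all members of $S$ vote $x$. Any two winning coalitions intersect.

A family of $j$-sets is a \emph{$k$-design} if, for each $i\le k$, all $i$-sets are contained in the same number of its members. The empty family is allowed, and repeated members are not. The next lemma translates our problem into one about designs.

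\begin{lemma}\label{lem:translate}
\textup{(a)} The winning coalitions of any given size of an admissible $k$-unbiased rule form a $k$-design.

\textup{(b)} For each $j\le n/2$, let $\cU_j$ be a $k$-design of $j$-sets. Suppose that any two members of $\bigcup_j\cU_j$, distinct or not, intersect, and that this union is closed under taking supersets of size at most $n/2$. Then all of its members are winning coalitions of some admissible $k$-unbiased rule.
\end{lemma}

Appendix~\ref{sec:primer} collects the standard facts that we use. All proofs are in Appendix~\ref{sec:proofs}.

\section{Winning Coalitions for $\mathbf{k}$-Unbiased Voting Rules}

\subsection{Winning Coalitions of Size Close to $\mathbf{\sqrt{kn}}$}

We begin with existence.

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, for all $1\le k\le n$, some admissible $k$-unbiased rule for $n$ voters has a winning coalition of size at most $C\sqrt{kn\log(en/k)}$.
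\end{theorem}

The theorem rests on a general way of turning approximate fairness into exact fairness. Say that a lottery over $w$-sets is \emph{$(k,\varepsilon)$-fair} if, for each $k$-set $T$, the distribution of the intersection of its outcome with $T$ is within total variation distance $\varepsilon$ of what it would be for a uniformly random $w$-set. Write
\[
  Q=(en/k)^k.
\]

\begin{proposition}\label{prop:exact}
There is a constant $C_0$ with the following property. Let $C_0\log Q\le w\le n/C_0$. Suppose there is a $(k,Q^{-40})$-fair lottery over $w$-sets, any two of whose outcomes share at least $2k+1$ voters. Then some admissible $k$-unbiased rule has a winning coalition of size $3w$.
\end{proposition}

To construct the rule we draw a long list of committees from the lottery, and enlarge each by $w$ random voters. A coalition \emph{captures} a committee if it contains all but at most $k$ of its members. Any two coalitions that capture committees intersect, so all of them could be declared winning. That rule would be only approximately unbiased. Correcting it is delicate, because a coalition that is added to repair one size creates new winning coalitions of every larger size.

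We therefore divide the list into batches, one for each size. A coalition of size $j\le n/2$ wins if it captures a committee from one of the first $j-1$ batches. Among the remaining coalitions that capture a committee from batch $j$, we choose about half as winners, so as to obtain an exact design. This choice leaves no trace at size $j+1$, where every coalition that captures a committee from batch $j$ wins anyway. The sizes can thus be repaired separately.

Theorem~\ref{thm:upper} follows by applying Proposition~\ref{prop:exact} to a list of $Q^{O(1)}$ random sets, which pairwise have large intersections once $w^2/n$ is a large multiple of $\log Q$.

\subsection{A Lower Bound}

Apart from the logarithm, Theorem~\ref{thm:upper} cannot be improved.

\begin{theorem}\label{thm:lower}
Under an admissible $k$-unbiased rule, no winning coalition has fewer than $\frac14\sqrt{kn}$ members.
\end{theorem}

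For intuition, fix a winning coalition of the smallest size $w$, and draw another one at random. The size of their intersection has the same first $k$ moments as it would for a uniformly random $w$-set. That distribution is close to Poisson with mean $w^2/n$. If $k$ is much larger than this mean, then the moments force the value zero to have positive probability, which is impossible. This is approximate inclusion--exclusion, in the spirit of \cite{linial1990}.

Together, the two theorems say when equal power protects against rule by a small minority.

\begin{corollary}
Let $1\le k_n\le n$. There are admissible $k_n$-unbiased rules with winning coalitions of size $o(n)$ if and only if $k_n=o(n)$.
\end{corollary}

\section{$\mathbf{3}$-Unbiased and $\mathbf{3}$-Equitable Voting Rules}

For coalitions of up to three voters, the logarithm can be removed.

\begin{theorem}\label{thm:three}
There is a constant $C$ such that, for every $n\ge3$, some admissible $3$-unbiased rule for $n$ voters has a winning coalition of size at most $C\sqrt n$.
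\end{theorem}

Random committees will not do here, since two random sets of size $C\sqrt n$ are disjoint with probability bounded away from zero. We need an algebraic reason for committees to meet. Ours consist of seven parabolas, drawn in seven copies of a plane over a field of characteristic two. Whether two parabolas meet is decided by a single bit. We link the coefficients so that, for any two committees, the seven bits have even sum. They then cannot all signal failure.\footnote{That a bounded number of conics can meet every line of a plane of even order goes back to \cite{illes1991}. We need the additional property that any three coordinates of the resulting code are independent.}

Equal roles are more demanding than equal power.

\begin{theorem}\label{thm:equitable}
Suppose that $n>24$ and that $n-1$ is not a prime power. Then no winning coalition of a $3$-equitable rule has fewer than $\frac12\sqrt{n\log(n/4)}$ members.
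\end{theorem}

The substance of this theorem is the case $n=2^d$, in which the voters are the points of $\F_2^d$ and the automorphisms are the invertible affine maps. There, the probabilistic construction of \citet[Appendix C]{bartholdi2021} gives winning coalitions of size $O(\sqrt n\log^2n)$. Theorem~\ref{thm:equitable} shows that some power of the logarithm is necessary. It follows from the next proposition.

\begin{proposition}\label{prop:affine}
Let $n=2^d$, and let $A,B\subseteq\F_2^d$ both have size $w$. If $e^{2w^2/n}<w/2$, then some invertible affine map sends $A$ to a set disjoint from $B$.
\end{proposition}

A random affine image of $A$ meets $B$ in about $w^2/n$ points. We take two such images, which differ by a translation. Their collisions with $B$ are few, and so are likely to come from parts of $A$ that lie on opposite sides of a hyperplane. We use one map on one side and the other map on the other side. Over $\F_2$, the spliced map is again affine.\footnote{When $A$ is an affine subspace, a bound of the same order follows from the covering theorem of \cite{jamison1977}. \cite{barbieri2025} ask which primitive groups admit a set of size $O(\sqrt n)$ that meets all of its images. Proposition~\ref{prop:affine} shows that the affine groups over $\F_2$ do not.}

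\section{Conclusions}

Equal roles and equal power lead to the same square-root bound for individuals, and to the same rule when imposed on the entire electorate. In between they are very different. Equal roles for groups of six force majority rule. Equal power for groups of $k$ raises the size of the smallest winning coalition only by a factor of about $\sqrt k$.

Two questions are left open. The first is whether the logarithm in Theorem~\ref{thm:upper} is needed for $k\ge4$. The second is the conjecture of \cite{bartholdi2021} when $n-1$ is a prime power. By Theorem~\ref{thm:three}, a refutation would have to use more than the fact that all triples of voters belong to equally many winning coalitions of each size.

\newpage
\appendix

\section{A Primer on Designs}\label{sec:primer}

By inclusion--exclusion, a family of $j$-sets is a $k$-design if and only if, for $k$-sets $T$ and subsets $T'\subseteq T$, the number of members $S$ with $S\cap T=T'$ depends only on $|T'|$. It follows that the $j$-sets outside a $k$-design form a $k$-design, and so do the complements of its members.

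Let $j\ge k$. The \emph{shadow} of a function $z$ on the $j$-sets is the function on $k$-sets given by
\[
  \partial z(T)=\sum_{S\supseteq T}z(S).
\]
We identify a family of $j$-sets, or a single $j$-set, with its indicator function. We write $\|\cdot\|$ for the $\ell_1$ norm, $\one$ for the constant function on $k$-sets, and $e_T$ for the indicator of the $k$-set $T$. By double counting, a family is a $k$-design if and only if its shadow is constant. In the same way, a lottery over $j$-sets is $(k,0)$-fair if and only if all $k$-sets are equally likely to be contained in its outcome.

The number $Q=(en/k)^k$ satisfies
\[
  \sum_{i\le k}\binom ni\le Q,\qquad n\le Q,\qquad k\le\log Q.
\]
In particular $\|\partial z\|\le Q\|z\|$.

We use three further facts. First, if $Y$ is binomial or hypergeometric, then
\begin{equation}\label{eq:chernoff}
  \P(Y\le \E Y/2)\le e^{-\E Y/8};
\end{equation}
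see \citet[Theorems 2.1 and 2.10]{janson2000}. Second, for a bounded random variable $Y$ with values in the nonnegative integers, the Bonferroni inequalities state that $\sum_{i\le m}(-1)^i\E\binom Yi$ is at most $\P(Y=0)$ for odd $m$, and at least $\P(Y=0)$ for even $m$. Third, the least common multiple of $1,\ldots,k$ is at most $3^k$ \citep{hanson1972}. It is divisible by each $\binom ki$, because no prime power greater than $k$ divides $\binom ki$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:translate}}

\begin{proof}
(a) Under an admissible rule, $S$ is winning if and only if the outcome is $1$ when $S$ votes $1$ and everyone else votes $-1$. Let each ballot be $1$ with probability $p$ and $-1$ otherwise. For $|T|\le k$, let $N_j(T)$ count the winning $j$-sets that contain $T$. The probability that all of $T$ votes $1$ and the outcome is $1$ equals $\sum_jN_j(T)p^j(1-p)^{n-j}$. For every $p$ this depends only on $|T|$. Hence so does each $N_j(T)$.

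(b) Let $\cU$ consist of the given sets, together with each set of size greater than $n/2$ whose complement is not among the given sets. The members of $\cU$ of each size form a $k$-design.

Any two members of $\cU$ intersect. This is clear if both have size at most $n/2$, or if both are larger. If a large member $S$ were disjoint from a small one, then $V\setminus S$ would be among the given sets, contrary to the definition of $\cU$. Also, $\cU$ is closed under supersets. Indeed, let $S\in\cU$ and $S\subseteq S'$ with $|S'|>n/2$. Then $V\setminus S'$ misses $S$, so it is not in $\cU$, and thus $S'\in\cU$.

For $x=\pm1$, put $f(\phi)=x$ if $\phi^{-1}(x)\in\cU$. If neither case occurs, let majority decide. This is the construction of \citet[Lemma 1]{bartholdi2021}. The rule is neutral, and the members of $\cU$ are winning. To check responsiveness, let $f(\phi')\ge0$, $\phi\ge\phi'$ and $\phi\neq\phi'$. The supporters of $-1$ do not form a member of $\cU$ under $\phi'$, and so they do not under $\phi$. If $\phi^{-1}(1)\in\cU$, then $f(\phi)=1$. Otherwise majority decides both profiles, and again $f(\phi)=1$.

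Finally, draw i.i.d.\ ballots and condition on the tally. The majority outcome is then fixed. So it suffices to show, for $x=\pm1$ and any ballots $x_1,\ldots,x_k$, that the probability of
\[
  \phi^{-1}(x)\in\cU\quad\text{and}\quad\phi(v_i)=x_i\ \text{ for all }i
\]
does not depend on $(v_1,\ldots,v_k)$. The set $\phi^{-1}(x)$ is uniform among sets of its size, and the other ballots are uniformly arranged on its complement. The probability is therefore the number of members of $\cU$ of that size that meet $\{v_1,\ldots,v_k\}$ in $\{v_i:x_i=x\}$, times a factor that depends only on the tally, on $x$ and on the $x_i$. By the design property, it does not depend on the tuple.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exact}}

In this subsection $C_0\log Q\le w\le n/C_0$, where $C_0$ is a sufficiently large absolute constant. Thus $k\le w/C_0$, $3^k\le Q$, and $Q$ is as large as we wish. Fix $j$ with $3w\le j\le n/2$.

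We need three lemmas on integer combinations of $j$-sets. The study of such combinations goes back to \cite{graver1973} and \cite{wilson1973}. The first part of Lemma~\ref{lem:short} is a form of the local decodability used by \cite{kuperberg2017}. The switches of Lemma~\ref{lem:switch} play the part that absorbers play in the construction of designs \citep[see, e.g.,][]{keevash2014}.

For a $j$-set $R$, define the \emph{ball}
\[
  \cB(R)=\{S:|S|=j,\ |R\setminus S|\le k\}.
\]
It has $\sum_{i\le k}\binom ji\binom{n-j}i\le Q^2$ members.

Given distinct $x_1,\ldots,x_m\in R$, distinct $y_1,\ldots,y_m\notin R$ and $c\in\{0,1\}^m$, let $R_c$ be obtained from $R$ by replacing $x_i$ with $y_i$ whenever $c_i=1$. We will use the following observation twice:
\begin{equation}\label{eq:junta}
  \text{for each $k$-set $T$, the function $c\mapsto\partial R_c(T)$ depends on at most $k$ coordinates.}
\end{equation}

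\begin{lemma}\label{lem:ball}
For any $j$-sets $S$ and $R$, there is an integer function $z$ supported on $\cB(R)$ with $\partial z=\partial S$ and $\|z\|\le Q$.
\end{lemma}

\begin{proof}
Pair the $m\le n/2$ elements of $R\setminus S$ with those of $S\setminus R$, so that $S=R_{(1,\ldots,1)}$. Write $|c|$ for the number of ones in $c$. By \eqref{eq:junta}, $\partial R_c(T)$ is a multilinear polynomial in $c$ of degree at most $k$. Its value at $(1,\ldots,1)$ is the sum of its coefficients. Computing these by M\"obius inversion gives
\[
  \partial S=\sum_{|c|\le k}\ \sum_{c'\le c}(-1)^{|c|-|c'|}\,\partial R_{c'}.
\]
All the sets $R_{c'}$ lie in $\cB(R)$, and there are $\sum_{i\le k}\binom mi2^i\le\sum_{i\le k}\binom{2m}i\le Q$ terms.
\end{proof}

\begin{lemma}\label{lem:short}
\textup{(a)} There is a positive integer $D\le Q^2$ such that, for every $k$-set $T$, the function $De_T$ is the shadow of an integer function of norm at most $Q^2$.

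\textup{(b)} Let $y$ be the shadow of an integer function on $j$-sets, and let $R$ be a $j$-set. Then $y=\partial z$ for an integer function $z$ supported on $\cB(R)$ with $\|z\|\le Q^3\|y\|+Q^9$.
\end{lemma}

\begin{proof}
(a) Fix a set $Y\supseteq T$ of size $j+k$. For $0\le i\le k$, let $\mu_i$ be the uniform distribution on the $\binom ki\binom ji$ subsets of $Y$ that have size $j$ and meet $T$ in $i$ points. Its shadow vanishes on $k$-sets that are not contained in $Y$. For a $k$-set $T'\subseteq Y$ with $|T'\cap T|=l$,
\[
  \partial\mu_i(T')=\frac{(i)_l\,(j-i)_{k-l}}{(k)_l\,(j)_{k-l}},
\]
where $(a)_l=a(a-1)\cdots(a-l+1)$. The right side is a polynomial in $i$ of degree $k$. Its value at $i=j$ is $\binom jk$ if $l=k$, and is zero otherwise. Lagrange interpolation at $0,\ldots,k$ therefore gives
\[
  \sum_{i=0}^k\ell_i\,\partial\mu_i=\binom jk e_T,
  \qquad\text{where }\ \ell_i=(-1)^{k-i}\binom ji\binom{j-i-1}{k-i}.
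\]
Let $\Lambda\le Q$ be the least common multiple of $1,\ldots,k$. The function $\Lambda\sum_i\ell_i\mu_i$ takes integer values, and its norm is at most $\Lambda\sum_i\binom ji\binom j{k-i}=\Lambda\binom{2j}k\le Q^2$. Take $D=\Lambda\binom jk$.

(b) By Lemma~\ref{lem:ball}, $y=\partial z'$ for some integer $z'$ supported on $\cB(R)$. Write $z'=z_0+Dz_1$, with $z_0,z_1$ integer and $0\le z_0<D$. Then $\|z_0\|\le Q^4$ and $\|\partial z_0\|\le Q^5$. The function $y-\partial z_0=D\,\partial z_1$ is a sum of at most $\|y\|+Q^5$ functions of the form $\pm De_T$. By (a) and Lemma~\ref{lem:ball}, each of these is the shadow of an integer function on $\cB(R)$ of norm at most $Q^3$. Adding these functions to $z_0$ gives $z$.
\end{proof}

For a $2w$-set $A$, let $K(A)=\{S\subseteq V:|A\setminus S|\le k\}$ be the family of coalitions that capture $A$. Let $K_j(A)$ consist of its $j$-sets. Their number $N_j$ does not depend on $A$.

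A \emph{switch for} a $j$-set $S$ is a pair of disjoint families $\mathcal S^+,\mathcal S^-$ of $j$-sets, with at most $Q^3$ members in total, such that $\partial\mathcal S^+-\partial\mathcal S^-=\partial S$.

\begin{lemma}\label{lem:switch}
Let $|A|=2w$, and let $\mathcal X\subseteq K_j(A)$ have at most $N_jQ^{-8}$ members. Then every $j$-set $S$ has a switch whose members all lie in $K_j(A)\setminus\mathcal X$.
\end{lemma}

\begin{proof}
Choose $\kappa$ with $Q<2^\kappa\le2Q$. By \eqref{eq:chernoff}, a random linear map $\F_2^\kappa\to\F_2^w$ sends some nonzero vector to one with at most $w/4$ ones with probability at most $2Qe^{-w/16}<1$. So there is a subspace $\Gamma\subseteq\F_2^w$ of size $2^\kappa$ in which every nonzero $c$ has $|c|>w/4$. At most $Q$ characters of $\F_2^w$ depend on at most $k$ coordinates. Hence some character $\chi\colon\Gamma\to\{\pm1\}$ is not the restriction of any of them. On $\Gamma$, it is orthogonal to every function of at most $k$ coordinates. By \eqref{eq:junta}, for any $j$-set $S'$ and any $w$ disjoint replacements,
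\begin{equation}\label{eq:spread}
  \partial S'=-\sum_{c\in\Gamma\setminus\{0\}}\chi(c)\,\partial S'_c.
\end{equation}

We build the switch at random, in two stages. First, choose $R$ uniformly among the $j$-sets that contain $A$. Lemma~\ref{lem:ball} expresses $\partial S$ as $\pm\partial S^1\pm\cdots\pm\partial S^s$, where $s\le Q$ and the sets $S^i\in\cB(R)\subseteq K_j(A)$ may repeat. Second, independently for each $i$, choose uniformly a sequence of $w$ distinct voters in $S^i\setminus A$, and one in $V\setminus(S^i\cup A)$. These two sets have at least $w$ and at least $2w$ elements, respectively. Use the sequences as replacements, and expand $\partial S^i$ by \eqref{eq:spread}. This expresses $\partial S$ as a signed sum of the shadows of at most $2Q^2$ sets $S^i_c\in K_j(A)$. It remains to show that, with positive probability, these sets avoid $\mathcal X$ and are distinct.

Every member of $K_j(A)$ lies in the ball of a superset of $A$. So there are at least $N_j/Q^2$ choices of $R$, and a given set lies in $\cB(R)$ with probability at most $Q^4/N_j$. Its expected number of appearances among the $S^i$ is thus at most $Q^5/N_j$. For fixed $c$, the random step from $S'$ to $S'_c$ keeps $S'\cap A$ and exchanges $|c|$ uniformly chosen voters outside $A$. Its transition matrix on $K_j(A)$ is symmetric, and hence doubly stochastic. So a given set appears among the $S^i_c$ at most $2Q^6/N_j$ times in expectation. The probability that a member of $\mathcal X$ appears is at most $2Q^{-2}$.

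Sets $S^i_c$ with the same $i$ are distinct. Given $R$, sets with different $i$ are independent, and each is uniform over at least $\binom{2w}{|c|}\ge2^{w/4}$ possibilities. So a repetition has probability at most $4Q^42^{-w/4}<1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
\emph{Step 1: the committees.} Let $M=\lceil Q^{60}\rceil$. Draw $A_1,\ldots,A_{nM}$ independently, each by taking an outcome of the lottery and adding $w$ other voters uniformly at random. Put $\theta_j=\binom jk/\binom nk$.

Fix a $k$-set $T$. The variable $\partial K_j(A_i)(T)/N_j$ lies in $[0,1]$. Its conditional mean, given the outcome $A$ of the lottery, depends only on $|A\cap T|$. If $A$ were uniform, its mean would be $\theta_j$ by symmetry. So its mean is within $Q^{-40}$ of $\theta_j$. For $m\le nM$, a variance bound for each $T$ gives
\[
  \E\Big\|\sum_{i\le m}\partial K_j(A_i)-mN_j\theta_j\one\Big\|
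  \le QN_j\big(\sqrt m+mQ^{-40}\big)\le MN_jQ^{-28}.
\]

If a given $j$-set captures $A_i$, then it contains at least $w-k$ of the $w$ added voters. This has probability at most $\binom wk\big(\frac{j}{n-w}\big)^{w-k}\le Q(2/3)^{w-k}$. Hence
\[
  \E\sum_{i<i'}|K_j(A_i)\cap K_j(A_{i'})|\le(nM)^2N_jQ(2/3)^{w-k}\le N_jQ^{-11}.
\]
By Markov's inequality and a union bound, we can fix the committees so that, for all $3w\le j\le n/2$ and $m\in\{(j-1)M,jM\}$,
\begin{align}
  \Big\|\sum_{i\le m}\partial K_j(A_i)-mN_j\theta_j\one\Big\|&\le MN_jQ^{-26},\label{eq:balance}\\
  \sum_{i<i'}|K_j(A_i)\cap K_j(A_{i'})|&\le N_jQ^{-9}.\label{eq:overlap}
\end{align}

Let $\cW_j=\bigcup_{i\le jM}K(A_i)$. Fix $j$ again, and write $N=N_j$. Let $\mathcal L$ and $\mathcal H$ be the families of $j$-sets in $\cW_{j-1}$ and in $\cW_j$. By \eqref{eq:balance} and \eqref{eq:overlap}, each of $\partial\mathcal L$ and $\partial\mathcal H$ is within $2MNQ^{-26}$ of a constant function. We will find a $k$-design $\cU_j$ with $\mathcal L\subseteq\cU_j\subseteq\mathcal H$.

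\medskip
\emph{Step 2: reserving switches.} Fix a ball $\cB$, and let $r=\lceil MNQ^{-15}\rceil$. We choose $4r$ switches for each $S\in\cB$, one after another. Each switch is to lie in a family $K_j(A_i)$ with $(j-1)M<i\le jM$. It must avoid the sets used by earlier switches, and the sets that capture more than one of the committees.

This is possible. At any stage at most $4rQ^5\le8MNQ^{-10}$ sets have been used, and each of them captures only one committee. So one of the $M$ available families contains at most $8NQ^{-10}$ used sets. By \eqref{eq:overlap}, it contains at most $NQ^{-8}$ forbidden sets in all, and Lemma~\ref{lem:switch} applies. All members of all switches lie in $\mathcal H\setminus\mathcal L$.

\medskip
\emph{Step 3: an exact design.} Form a random family $\mathcal G$ as follows. Include all of $\mathcal L$. For each switch, toss a fair coin to include either $\mathcal S^+$ or $\mathcal S^-$. For every other member of $\mathcal H\setminus\mathcal L$, toss a fair coin to decide whether to include it. Then $\E\,\partial\mathcal G=\frac12(\partial\mathcal L+\partial\mathcal H)$. There are at most $MN$ coins, and each affects $\partial\mathcal G(T)$ by at most one. Therefore
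\[
  \E\|\partial\mathcal G-\E\,\partial\mathcal G\|\le Q\sqrt{MN}\le MNQ^{-29}.
\]
By Chebyshev's inequality, with probability at least $1-Q^2/r$, every $S\in\cB$ has at least $r$ switches in each of the two positions. So we can fix $\mathcal G$ with this property, and with $\partial\mathcal G$ within $3MNQ^{-26}$ of a constant function.

Round this constant to a multiple $\tau$ of $D$, which adds at most $Q^3$ to the distance. Then $y=\tau\one-\partial\mathcal G$ has $\|y\|\le MNQ^{-25}$. By Lemma~\ref{lem:short}(a), $y$ is the shadow of an integer function. By Lemma~\ref{lem:short}(b), $y=\partial z$ for an integer $z$ supported on $\cB$ with
\[
  \|z\|\le MNQ^{-22}+Q^9\le r.
\]
For each $S\in\cB$, flip $|z(S)|$ of its switches: from $\mathcal S^-$ to $\mathcal S^+$ if $z(S)>0$, and the other way if $z(S)<0$. The resulting family $\cU_j$ lies between $\mathcal L$ and $\mathcal H$, and its shadow is $\tau\one$. It is therefore a $k$-design.

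\medskip
\emph{Step 4: the rule.} Carry out Steps 2 and 3 for each $3w\le j\le n/2$, and let $\cU_j$ be empty for $j<3w$. Any two committees share at least $2k+1$ voters, so any two members of $\bigcup_j\cU_j$ intersect. If $j+1\le n/2$, then a $(j+1)$-set that contains a member of $\cU_j$ belongs to $\cW_j$, and hence to $\cU_{j+1}$. Finally, $\cU_{3w}$ contains every $3w$-set that includes $A_1$. Lemma~\ref{lem:translate}(b) provides the rule.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Let $w=\lceil C_1\sqrt{n\log Q}\,\rceil$, where $C_1$ is a large constant, and recall that $\log Q=k\log(en/k)$. If $w>n/C_0$, then majority rule will do, since it has a winning coalition of size at most $n<C_0w$. So assume $w\le n/C_0$, and put $\lambda=w^2/n$. Then $w\ge\lambda\ge C_1^2\log Q\ge C_0\log Q$.

Draw $M'=\lceil Q^{86}\rceil$ independent uniform $w$-sets, and consider the lottery that picks one of them uniformly. For a given $k$-set $T$, the total variation distance in the definition of fairness has expectation at most $2^k/\sqrt{M'}\le Q^{-42}$. Summing over $T$, the lottery is $(k,Q^{-40})$-fair with probability at least $1-1/Q$.

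The intersection of two of the sets is hypergeometric with mean $\lambda\ge4k$. By \eqref{eq:chernoff}, the probability that some two share at most $2k$ voters is at most $(M')^2e^{-\lambda/8}$. This is less than $1/2$ if $C_1$ is large. So a lottery as in Proposition~\ref{prop:exact} exists, and we obtain a winning coalition of size $3w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Suppose that $A$ is a winning coalition of size $w<\frac14\sqrt{kn}$. Then $w<n/4$, and $\lambda=w^2/n$ is less than $k/16$. Let $B$ be a uniformly random winning $w$-set, and let $R$ be a uniformly random $w$-set. Put $s_i=\E\binom{|A\cap R|}i$, so that $s_i\le\lambda^i/i!$. By Lemma~\ref{lem:translate}(a), $\E\binom{|A\cap B|}i=s_i$ for $i\le k$.

Let $m$ be the largest odd integer with $m\le k$. The Bonferroni inequalities, applied first to $B$ and then to $R$, give
\[
  0=\P(A\cap B=\emptyset)\ge\sum_{i\le m}(-1)^is_i\ge\P(A\cap R=\emptyset)-s_{m+1}.
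\]
Since $w<n/4$ and $\lambda<(m+1)/16$,
\[
  \P(A\cap R=\emptyset)\ge\Big(1-\frac w{n-w}\Big)^w\ge e^{-2\lambda}>e^{-(m+1)/8}.
\]
On the other hand, $s_{m+1}\le\big(\frac{e\lambda}{m+1}\big)^{m+1}<e^{-(m+1)}$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

We first construct the parabolas, in the form of a linear code.

\begin{lemma}\label{lem:code}
Let $q\ge8$ be a power of two. There is a linear subspace $\mathcal C\subseteq\F_q^{7(q+1)}$ such that any two of its words agree in some coordinate, and any three coordinates of a uniformly random word are independent and uniform.
\end{lemma}

\begin{proof}
Fix distinct $t_1,\ldots,t_7\in\F_q$. Given $(a_1,\ldots,a_7,b)\in\F_q^8$, put
\[
  c_i=\sum_{h\ne i}\frac{a_h}{t_i+t_h},\qquad F_i(x,y)=a_ix^2+bxy+c_iy^2.
\]
The corresponding word lists the values of $F_1,\ldots,F_7$ at the $q+1$ points $(1,0)$ and $(x,1)$, $x\in\F_q$. It depends linearly on $(a,b)$.

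For the first claim it suffices to show that every word has a zero coordinate. If some $a_i=0$, then $F_i(1,0)=0$. Assume all $a_i\neq0$. If $b=0$, then $F_1(x,1)=0$ has a solution, since every element of $\F_q$ is a square. Otherwise,
\[
  F_i(bu/a_i,1)=\frac{b^2}{a_i}\Big(u^2+u+\frac{a_ic_i}{b^2}\Big).
\]
The set $\{u^2+u:u\in\F_q\}$ is an additive subgroup of index two. We have $\sum_ia_ic_i=0$, because each term $a_ia_h/(t_i+t_h)$ occurs twice. Seven elements with sum zero cannot all lie outside a subgroup of index two. So some $a_ic_i/b^2$ lies in the subgroup, and that $F_i$ has a zero.

For the second claim, take three coordinates. They involve only forms $F_i$ with $i$ in some $3$-set $I$. The Cauchy matrix $\big(1/(t_i+t_h)\big)_{i\in I,\,h\notin I}$ has rank three. Hence $b$ and the six coefficients $a_i,c_i$ with $i\in I$ are independent and uniform. If all three coordinates come from one form, the claim follows because a binary quadratic form can take any values at three pairwise non-proportional points. Otherwise, condition on $b$. Each form is evaluated at no more than two points, and the vectors $(x^2,y^2)$ of two such points are linearly independent. The claim follows again.
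\end{proof}

Let $L=56(q+1)$, and arrange $Lq$ voters in a grid $P=\{1,\ldots,L\}\times\F_q$ with $L$ columns. A concatenation $\gamma$ of eight words of $\mathcal C$ determines the \emph{transversal} $\{(i,\gamma_i):1\le i\le L\}$. Any two transversals share at least eight voters. A transversal never contains two voters from one column, and the next lemma corrects for this.

\begin{lemma}\label{lem:grid}
If $q$ is large enough and $3L\le s\le Lq$, then there is a $(3,0)$-fair lottery over $s$-subsets of $P$, each outcome of which contains a transversal.
\end{lemma}

\begin{proof}
Adding uniformly random voters preserves fairness, so we may assume $s=3L$. Let $m=(m_1,\ldots,m_L)$ be a vector of integers in $\{1,\ldots,q\}$ with sum $s$. Define a lottery $\nu_m$ as follows. Permute the entries of $m$ uniformly. Draw a uniform transversal, and in each column $i$ add $m_i-1$ other voters uniformly at random.

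Given the permutation, the sets chosen in any three columns are independent and uniform among sets of their sizes, by Lemma~\ref{lem:code}. So, under any mixture of the lotteries $\nu_m$, the probability that a triple of voters is chosen depends only on whether the triple occupies one, two or three columns. The same is true for a uniform $s$-set. It thus suffices to match the expected numbers of chosen triples of these three kinds.

For a set with column counts $m_i$, put
\[
  \alpha=\frac1L\sum_i\binom{m_i}2,\qquad\beta=\frac1L\sum_i\binom{m_i}3.
\]
The set has $L\beta$ triples of the first kind, $(s-2)L\alpha-3L\beta$ of the second, and $\binom s3$ in total. So we need only match the mean of $(\alpha,\beta)$. For a uniform $s$-set this mean is
\[
  \bigg(\binom q2\frac{(3L)_2}{(Lq)_2},\ \binom q3\frac{(3L)_3}{(Lq)_3}\bigg),
\]
which tends to $(9/2,9/2)$ as $q\to\infty$.

Consider three vectors $m$. If all entries are $3$, then $(\alpha,\beta)=(3,1)$. If half are $1$ and half are $5$, then $(\alpha,\beta)=(5,5)$. If three quarters are $2$ and one quarter are $6$, then $(\alpha,\beta)=(9/2,5)$. These points span a triangle, and
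\[
  (9/2,9/2)=\tfrac18(3,1)+\tfrac38(5,5)+\tfrac12(9/2,5)
\]
lies in its interior. For large $q$, a mixture of the three lotteries therefore has exactly the required mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Majority rule takes care of any bounded range of $n$, so let $n$ be large. Let $q$ be the largest power of two with $Lq=56q(q+1)\le n$, and regard $P$ as a subset of $V$. Then $|P|\ge n/4$ and $n\le L^2\le112n$. Put $w=24L$.

Draw a uniform $w$-set $R\subseteq V$, and let $s=|R\cap P|$. Since $\E s\ge6L$, inequality \eqref{eq:chernoff} gives $\P(s<3L)\le e^{-3L/4}$. Condition on $s\ge3L$, and replace $R\cap P$ by an independent $s$-set drawn as in Lemma~\ref{lem:grid}. The replacement does not change the distribution of the intersection with any triple of voters. So the resulting lottery is $(3,e^{-3L/4})$-fair, and any two of its outcomes share at least eight voters.

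Here $Q=(en/3)^3$, while $L$ and $w$ have order $\sqrt n$. Hence Proposition~\ref{prop:exact} applies for large $n$, and gives a winning coalition of size $72L=O(\sqrt n)$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:affine} and Theorem~\ref{thm:equitable}}

\begin{proof}[Proof of Proposition~\ref{prop:affine}]
Put $\lambda=w^2/n$. Choose an invertible $d\times d$ matrix $G$ over $\F_2$ and vectors $x,y\in\F_2^d$, uniformly and independently. Let
\[
  Z=\{a\in A:Ga+x\in B\},\qquad Z'=\{a\in A:Ga+y\in B\}.
\]
Write $\langle Z\rangle$ for the affine span of $Z$, that is, the set of sums of subsets of $Z$ of odd size. It is empty if $Z$ is empty.

Suppose that $\langle Z\rangle$ and $\langle Z'\rangle$ intersect. Choose subsets $I\subseteq Z$ and $J\subseteq Z'$ of odd sizes and with equal sums, such that $|I|+|J|$ is as small as possible. Then the vectors
\begin{equation}\label{eq:independent}
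  (a,1,0)\ \ (a\in I),\qquad(a,0,1)\ \ (a\in J)
\end{equation}
in $\F_2^{d+2}$ are linearly independent. Indeed, a dependence would give subsets of $I$ and of $J$ with even sizes and equal sums, and removing them would give a smaller pair.

There are at most $w^{i+j-1}/(i!\,j!)$ pairs $I,J\subseteq A$ of sizes $i,j$ with equal sums. Fix one for which the vectors \eqref{eq:independent} are independent. If $G$ were uniform among all matrices, the points $Ga+x$ for $a\in I$ and $Ga+y$ for $a\in J$ would be independent and uniform. More than a quarter of all matrices are invertible. So the probability that $I\subseteq Z$ and $J\subseteq Z'$ is at most $4(w/n)^{i+j}$. Consequently,
\[
  \P\big(\langle Z\rangle\cap\langle Z'\rangle\ne\emptyset\big)
  \le\frac4w\sum_{i,j\text{ odd}}\frac{\lambda^{i+j}}{i!\,j!}
  =\frac{4\sinh^2\lambda}w\le\frac{e^{2\lambda}}w<\frac12.
\]

Now $GZ+x=\{b\in B:G^{-1}b+G^{-1}x\in A\}$, and similarly for $GZ'+y$. The triple $(G^{-1},G^{-1}x,G^{-1}y)$ has the same distribution as $(G,x,y)$. Exchanging $A$ and $B$ in the argument above, we see that $\langle GZ+x\rangle$ and $\langle GZ'+y\rangle$ also intersect with probability less than $1/2$.

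Fix $G,x,y$ for which neither intersection occurs, and let $u=G^{-1}(x+y)$. Then both $\langle Z\rangle$ and $\langle Z\rangle+u$ are disjoint from $\langle Z'\rangle$. The images of the two spans in $\F_2^d/\{0,u\}$ are thus disjoint, and an affine function separates them. That is, there is an affine $h\colon\F_2^d\to\F_2$ that equals $1$ on $Z$, equals $0$ on $Z'$, and satisfies $h(a+u)=h(a)$ for all $a$. The affine map $a\mapsto a+h(a)u$ is its own inverse. Hence
\[
  g(a)=G\big(a+h(a)u\big)+x
\]
is an invertible affine map. Let $a\in A$. If $h(a)=0$, then $a\notin Z$ and $g(a)=Ga+x\notin B$. If $h(a)=1$, then $a\notin Z'$ and $g(a)=Ga+y\notin B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equitable}]
Let $A$ be a winning coalition of size $w$. Its images under automorphisms are winning, so $A$ meets all of them.

We use the classification of finite $3$-transitive groups \citep[see][Sections 7.3 and 7.4]{cameron1999}. It implies that such a group of degree $n>24$ either contains the alternating group, or is the group of all invertible affine maps of $\F_2^d$ with $n=2^d$, or acts on a projective line over a finite field. In the last case $n-1$ is a prime power, which we have excluded.

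In the first case $w\ge n/2$, since an even permutation can move any smaller set off itself. This exceeds the claimed bound. In the second case $A$ meets all of its translates, so $A+A=\F_2^d$ and $w\ge\sqrt n$. Proposition~\ref{prop:affine} with $B=A$ gives $e^{2w^2/n}\ge w/2\ge\sqrt n/2$. Hence $w^2\ge\frac14n\log(n/4)$.
\end{proof}

\end{document}
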